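\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Polar foliations, isoparametric maps and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A singular Riemannian foliation is \emph{polar} when it has sections, that
is, immersed submanifolds which cross every leaf orthogonally. Alexandrino
proved that on a complete simply connected manifold the leaves of such a
foliation are the level sets of a smooth map with values in a section.
We give a short proof of this theorem. The required homeomorphism of the
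leaf space is a composition of local maps, each of them the gradient of an
explicit convex function. No change of metric and no induction over the
strata are needed.
\end{abstract}

\maketitle

\section{Introduction}

We begin by fixing terminology and stating the results to be proved,
Theorem~\ref{thm-main} and Corollary~\ref{cor-action}.

Let $M$ be a complete Riemannian manifold. A singular foliation $\F$ of $M$
is \emph{Riemannian} if a geodesic that starts orthogonally to a leaf stays
orthogonal to the leaves; see \cite{Molino}. The leaves of largest dimension
and their points are \emph{regular}, and the others are \emph{singular}.
One says that $\F$ is \emph{polar} if every regular point lies on a
\emph{section}: a complete immersed submanifold that intersects each leaf and
is orthogonal to the leaves at all of its points; see \cite{Alex04}.
The main examples are the orbits of a \emph{polar action} (an isometric action
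of a connected Lie group that admits sections) and the isoparametric
foliations of Euclidean spaces, which need not be homogeneous \cite{FKM}.

The purpose of this note is to give a simpler proof of the following theorem
of Alexandrino \cite{Alex12}.

\begin{theorem}\label{thm-main}
Let $M$ be a complete simply connected Riemannian manifold with a polar
foliation $\F$, and let $\rho:M\to B=M/\F$ be the projection onto the leaf
space. Then $B$ is a good Coxeter orbifold. There are a section $\Sigma$, a
canonical embedding $j:B\to\Sigma$ and a smooth homeomorphism $G:B\to B$ for
which
\[
H=j\circ G\circ\rho:M\to\Sigma
\]
is smooth. In particular, the level sets of $H$ are the leaves of $\F$.
\end{theorem}

Earlier, smooth maps with the leaves as level sets had been found by Carter
and West \cite{CW}, Terng \cite{Terng} and Heintze, Liu and Olmos \cite{HLO}
for isoparametric and equifocal submanifolds, and by Alexandrino and Gorodski
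\cite{AG} for compact leaves and flat sections.

A smooth map $H:M\to\Sigma$ is \emph{transnormal} if every regular value in
its image has a neighborhood $V$, carrying some Riemannian metric, for which
$H^{-1}(V)\to V$ is a Riemannian submersion with integrable horizontal
distribution. It is \emph{isoparametric} if, moreover, its regular level sets
have constant mean curvature. We also recover the following consequence,
stated in \cite{Alex12} for actions.

\begin{corollary}\label{cor-action}
The map $H$ can be chosen transnormal. If $\F$ consists of the orbits of a
polar action, this map is isoparametric.
\end{corollary}

The orbifold structure of $B$ and a smoothness criterion for functions
constant on leaves were known before \cite{Alex12}. They are quoted there,
and we quote them too. The problem is to construct $G$, and we follow
\cite{Alex12} in treating it as a problem about a reflection group, to be
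solved by flattening the directions normal to the walls. In the arXiv version
of that paper this is done in three steps. The metric is deformed inductively
until the normal slices of all strata are flat, totally geodesic and nested.
Then one map is built for each dimension of the strata. These maps are singular
along the smaller strata, and a second induction compares the growth of their
derivatives with the flatness of the maps applied after them.

We replace these steps by two observations. First, the problem is local,
because smoothness gained at a point survives composition with further smooth
equivariant homeomorphisms (Lemma~\ref{lem-compose}). Second, in a linear
chart one formula, equation~\eqref{eq-F}, treats all walls and corners at once.
The formula uses the envelope of Moreau \cite{Moreau}. It also uses the fact
that a sum of absolute values of linear forms makes minimizers stick to their
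kernels. This is familiar in statistics from the lasso and its variants
\cite{Tibshirani,BR}, which Vu \cite{Vu} relates to reflection groups.
The properties of the envelope that we need are proved below.

Section~\ref{sec-facts} collects the quoted results.
Section~\ref{sec-maps} states Theorem~\ref{thm-reflection} on reflection
groups, deduces Theorem~\ref{thm-main} and Corollary~\ref{cor-action} from it,
and then proves it.

\section{Facts about chambers and sections}\label{sec-facts}

Here we list what is taken from the literature, starting with reflection groups.

Let $N$ be a complete simply connected Riemannian manifold. A
\emph{reflection} is an isometric involution whose fixed set, its \emph{wall},
disconnects $N$. A \emph{reflection group} $\Gamma$ is a discrete group of
isometries generated by reflections. The \emph{strata} are the connected
components of the sets of points that lie on exactly the same walls of
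$\Gamma$. A \emph{chamber} is the closure of an open stratum. Fix a chamber $C$.
By \cite[Theorem 4.1]{Davis} (see also \cite[Section 3]{AKLM}), $C$ meets each
orbit exactly once, and each isotropy group $\Gamma_x$ is finite and generated
by reflections. The \emph{folding map} $\pi:N\to C$, which sends a point to
the point of $C$ in its orbit, induces a homeomorphism $N/\Gamma\to C$.

Write $\B_r$ for the open ball of radius $r$ about $0$ in $\R^n$, where
$n=\dim N$. Let $x\in C$ and $W=\Gamma_x$. Since the action is proper, every
sufficiently small ball $U$ about $x$ satisfies $\gamma U\cap U=\emptyset$ for
$\gamma\notin W$. Rescaled normal coordinates identify $U$ with $\B_4$ and $W$
with a finite reflection group of $\R^n$. The walls meeting $U$ become the
walls of $W$. Thus $C\cap U$ is the trace of a union of chambers of $W$, and
in fact of just one, because $C$ meets no orbit twice. Hence $\pi|_U$ becomes
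the folding map of $W$. We call $U$ a \emph{linear chart} at $x$.

The next theorem is contained in
\cite[Theorem 1.2, Corollaries 1.3 and 1.4, Section 2]{Alex11}, where $\Gamma$
is the lifted Weyl group. It builds on \cite{Alex04,Toeben}; see also
\cite{AT} and \cite{Lytchak}, where the statements on holonomy and on closed
leaves originate.

\begin{theorem}\label{thm-structure}
Let $\F$ be a polar foliation of a complete simply connected Riemannian
manifold $M$. Its leaves are closed and embedded, and the regular ones have
trivial holonomy. There are a section $\iota:\Sigma\to M$, with universal
Riemannian covering $\kappa:N\to\Sigma$, and a reflection group $\Gamma$ on $N$
such that $\iota\circ\kappa$ induces a homeomorphism $N/\Gamma\to M/\F$.
The points on the walls are those mapped to singular leaves. In particular,
$M/\F$ is a good Coxeter orbifold.
\end{theorem}

We end with the degree zero case of \cite[Theorem 1.2]{AG}.

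\begin{theorem}\label{thm-basic}
Let $\iota:\Sigma\to M$ be a section of a polar foliation of a complete
Riemannian manifold. If $f:M\to\R$ is constant on the leaves and $f\circ\iota$
is smooth, then $f$ is smooth.
\end{theorem}

Indeed, $f\circ\iota$ is invariant under the Weyl pseudogroup, so by \cite{AG}
it is the restriction of a smooth function constant on the leaves. That
function is $f$, since $\Sigma$ meets every leaf.

\section{Convex functions and reflection groups}\label{sec-maps}

This section is devoted to the following statement and its consequences.

\begin{theorem}\label{thm-reflection}
Let $\Gamma$ be a reflection group on a complete simply connected Riemannian
manifold $N$, with chamber $C$ and folding map $\pi$. There is a map
$G:N\to N$ such that:
\begin{enumerate}
\item $G$ is a smooth $\Gamma$-equivariant homeomorphism;
\item $G$ maps each stratum diffeomorphically onto itself, so that $G(C)=C$;
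\item $G\circ\pi:N\to N$ is smooth.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main} and Corollary~\ref{cor-action}]
Take $\Sigma$, $N$ and $\Gamma$ from Theorem~\ref{thm-structure}, which gives
the first assertion. Identify $B$ with a chamber $C$, so that
$\rho\circ\iota\circ\kappa=\pi$. The map $j=\kappa|_C$ is an isometric
immersion with the continuous left inverse $\rho\circ\iota$, and hence an
embedding. Let $G$ be given by Theorem~\ref{thm-reflection}; it restricts to a
smooth homeomorphism of $B$. For $u\in C^\infty(N)$, the function
$u\circ G\circ\rho$ is constant on the leaves, and its pullback to $N$ is the
smooth function $u\circ G\circ\pi$. By Theorem~\ref{thm-basic} it is smooth on
$M$. Since $u$ is arbitrary, $G\circ\rho:M\to N$ is smooth, and so is
$H=\kappa\circ G\circ\rho$.

If $H$ is a submersion at a point, so is $G\circ\rho$, whose value there must
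then lie in the interior $C^\circ$ of $C$. So the regular values attained by
$H$ lie in the open set $V=j(C^\circ)$, and $H^{-1}(V)=\rho^{-1}(C^\circ)$ is
the set of regular points of $\F$. On this set $\rho$ is a Riemannian submersion
onto $C^\circ$, and the sections integrate its horizontal distribution.
Transporting the metric by the diffeomorphism $j\circ G:C^\circ\to V$ shows that
$H$ is transnormal. Finally, the mean curvature vector of an orbit is invariant
under the group, so its length is constant.
\end{proof}

\subsection{Motivation}

The construction is already visible for $N=\R$ and $\pi(x)=|x|$. Let
$m_\eps(x)=\min_y\{\frac12(x-y)^2+\eps|y|\}$. The map $x\mapsto x-m_\eps'(x)$
collapses $[-\eps,\eps]$ to $0$ and moves every other point a distance $\eps$
towards $0$. Mollifying at scale $\eps/2$ gives a smooth, odd, nondecreasing
function $F_\eps$ that vanishes near $0$. Thus $|F_\eps|$ is smooth, although
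$F_\eps$ is not injective. The average $F=\sum_{k\ge1}2^{-k}F_{1/k}$ is strictly
increasing, and $|F|=\sum_{k\geq1}2^{-k}|F_{1/k}|$ is still smooth.

For a general finite reflection group we replace $|y|$ by the sum of the
distances from $y$ to the walls, multiplied by a cutoff function.

\subsection{Proof of Theorem \ref{thm-reflection}}

We first explain why local solutions suffice, then construct them, and
finally compose them.

\begin{definition}
A map $F:N\to N$ is \emph{admissible} if it has properties (1) and (2) of
Theorem~\ref{thm-reflection}. Such a map commutes with $\pi$. We denote by
$S(F)$ the largest open set on which $\pi\circ F=F\circ\pi$ is smooth. This set
is $\Gamma$-invariant.
\end{definition}

Our goal is an admissible map with $S(G)=N$.

\begin{lemma}\label{lem-compose}
If $E$ and $F$ are admissible, so is $E\circ F$, and
\[
S(E\circ F)\supset S(F)\cup F^{-1}(S(E)).
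\]
\end{lemma}

\begin{proof}
Admissibility is clear, and
$\pi\circ E\circ F=E\circ(\pi\circ F)=(\pi\circ E)\circ F$.
\end{proof}

In the next two lemmas $N=\R^n$ and $\Gamma=W$ is a finite group generated by
linear reflections. Choose a unit normal $\alpha$ for each wall, write
$\alpha(x)=\langle\alpha,x\rangle$, and let $r_\alpha$ be the corresponding
reflection. A stratum is determined by the signs ($+$, $0$ or $-$) of the
forms $\alpha$. Fix a smooth radial function $\chi:\R^n\to[0,1]$ that equals
$1$ on $\B_2$ and $0$ outside $\B_3$, and put
\[
s(y)=\sum_\alpha|\alpha(y)|,\qquad p=\chi s .
\]
Both functions are $W$-invariant. Let $\lambda>0$ be a Lipschitz constant for
$p$. Let $\varphi\ge0$ be a smooth radial function with integral $1$ and
support in $\B_{1/2}$, and set $\varphi_\eps(x)=\eps^{-n}\varphi(x/\eps)$.
For $0<\eps<1/(2\lambda+1)$ define
\begin{equation}\label{eq-envelope}
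m_\eps(x)=\min_{y\in\R^n}\Big\{\tfrac12|x-y|^2+\eps p(y)\Big\},\qquad
g_\eps=m_\eps*\varphi_\eps,\qquad F_\eps=\id-\nabla g_\eps .
\end{equation}

\begin{lemma}\label{lem-collapse}
The maps $F_\eps$ are smooth and $W$-equivariant, and:
\begin{enumerate}
\item[(a)] $F_\eps=\id$ outside $\B_{7/2}$, $|F_\eps-\id|\le\lambda\eps$, and
each derivative of $F_\eps$ is bounded on $\R^n$ by a constant times a power of
$1/\eps$.
\item[(b)] $F_\eps$ is the gradient of a convex function, and
$\alpha(x)\,\alpha(F_\eps(x))\ge0$ for all $x$ and $\alpha$.
\item[(c)] If $x\in\B_1$ and $|\alpha(x)|<\eps/2$, then $\alpha(F_\eps(x))=0$.
\item[(d)] If $v\ne0$ is tangent at $x$ to the stratum of $x$, then
$\langle DF_\eps(x)v,v\rangle>0$ for all sufficiently small $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g_\eps$ is smooth and $W$-invariant, so $F_\eps$ is smooth and
equivariant. If $y$ is a minimizer in \eqref{eq-envelope}, comparison with
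$y=x$ gives $\frac12|x-y|^2\le\eps\lambda|x-y|$, that is,
\begin{equation}\label{eq-near}
|x-y|\le2\lambda\eps .
\end{equation}

(a) We have $0\le m_\eps\le\eps p$, so $m_\eps$ vanishes outside $\B_3$. It is
$\lambda\eps$-Lipschitz, being the minimum over $z$ of the functions
$x\mapsto\frac12|z|^2+\eps p(x+z)$. The bounds on higher derivatives come from
differentiating $\varphi_\eps$.

(b) The function
$\frac12|x|^2-m_\eps(x)=\max_y\{\langle x,y\rangle-\frac12|y|^2-\eps p(y)\}$
is convex. So is its convolution with $\varphi_\eps$, whose gradient is
$F_\eps$. Therefore
\begin{equation}\label{eq-monotone}
\langle F_\eps(x)-F_\eps(x'),x-x'\rangle\ge0 .
\end{equation}
For $x'=r_\alpha x$, the left side equals $4\alpha(x)\,\alpha(F_\eps(x))$ by
equivariance.

(c) Let $O$ be the open set where $|x|<1+\eps$ and $|\alpha(x)|<\eps$. We claim
that every minimizer $y$ for a point $x\in O$ lies on the wall $\alpha^\perp$.
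By \eqref{eq-near} we have $y\in\B_2$, so $p(y)=s(y)$. Put $t=\alpha(y)$ and
$y'=y-t\alpha$. The function $s-|\alpha(\cdot)|$ is convex and
$r_\alpha$-invariant, and $y'$ is the midpoint of $y$ and $r_\alpha y$. Hence
\[
p(y')\le s(y')\le s(y)-|t|=p(y)-|t| .
\]
Also $\frac12|x-y'|^2-\frac12|x-y|^2=\alpha(x)t-\frac12t^2$. Replacing $y$ by
$y'$ thus changes the minimized expression by at most
$(|\alpha(x)|-\eps)|t|$, and this forces $t=0$.

By the claim, on $O$ we may minimize over $y\in\alpha^\perp$ only. So
$m_\eps(x)$ is there the sum of $\frac12\alpha(x)^2$ and a function of the
projection of $x$ to $\alpha^\perp$. Consequently
$\partial_\alpha m_\eps(x)=\alpha(x)$ on $O$. For $x$ as in (c), the ball of
radius $\eps/2$ about $x$ lies in $O$. Convolution with $\varphi_\eps$ fixes
linear functions, so $\partial_\alpha g_\eps(x)=\alpha(x)$, as required.

(d) Each term $|\alpha(\cdot)|$ of $s$ is either smooth near $x$, if
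$\alpha(x)\neq0$, or constant in the direction $v$, if $\alpha(x)=0$. So there
is a constant $A$ with
\[
p(y+tv)+p(y-tv)-2p(y)\le At^2
\]
for all $y$ near $x$ and all small $t$. For small $\eps$, \eqref{eq-near}
shows that this applies to a minimizer $y$ for any $x'$ with $|x'-x|<\eps$.
Using $y\pm tv$ as competitors for $x'\pm tv$, we get
\[
m_\eps(x'+tv)+m_\eps(x'-tv)-2m_\eps(x')\le\eps At^2 .
\]
Convolve with $\varphi_\eps$, divide by $t^2$ and let $t\to0$. This gives
$\partial_v^2g_\eps(x)\le\eps A$, that is,
$\langle DF_\eps(x)v,v\rangle\ge|v|^2-\eps A$.
\end{proof}

\begin{lemma}\label{lem-local}
The map
\begin{equation}\label{eq-F}
F=\sum_{k=1}^\infty2^{-k}F_{\eps/k}
\end{equation}
is admissible and $S(F)\supset\B_1$. It is the identity outside $\B_{7/2}$, and
$|F-\id|\le\lambda\eps$.
\end{lemma}

\begin{proof}
We refer to the items of Lemma~\ref{lem-collapse}. By (a), the last sentence
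holds and the series converges locally uniformly with all derivatives. So $F$
is smooth and equivariant.

For $x\ne x'$, the left side of \eqref{eq-monotone} is nonnegative and tends to
$|x-x'|^2$ as $\eps\to0$. Hence $\langle F(x)-F(x'),x-x'\rangle>0$, and $F$ is
injective. It is open by invariance of domain and closed because it is proper,
so it is a homeomorphism of $\R^n$. Taking $x'=r_\alpha x$ shows that $F$
preserves the sign of $\alpha$ where $\alpha\neq0$, and by equivariance $F$
preserves $\alpha^\perp$. Thus $F$ maps each stratum onto itself. By (b) and
(d), $\langle DF(x)v,v\rangle>0$ for $v\neq0$ tangent to a stratum, so these
restrictions are diffeomorphisms.

Now let $x\in\B_1$ and let $Q$ be a chamber containing $x$. Each $F_{\eps/k}$
maps a whole neighborhood of $x$ into $Q$: apply (b) to the forms with
$\alpha(x)\ne0$ and (c) to those with $\alpha(x)=0$. On the convex cone $Q$ the
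map $\pi$ agrees with an element of $W$. It follows that $\pi\circ F_{\eps/k}$
is smooth on $\B_1$, that its derivatives have the same norms as those of
$F_{\eps/k}$, and that
\[
\pi\circ F=\sum_{k=1}^\infty2^{-k}\,\pi\circ F_{\eps/k}\qquad\text{on }\B_1 .
\]
By (a) this series also converges with all derivatives.
\end{proof}

We return to an arbitrary $N$ and $\Gamma$. Choose linear charts
$U_1,U_2,\dots$ at points of $C$, and let $K_k\subset U_k$ correspond to the
closure of $\B_{1/2}$. We arrange that the $K_k$ cover $C$ and that each compact
set meets only finitely many $U_k$. To do so, fix $o\in N$ and cover each compact
set $\{x\in C: i\le d(o,x)\le i+1\}$, $i=0,1,\dots$, using finitely many charts
of diameter at most $1$. Since $\pi(\Gamma U_k)\subset U_k$, each compact set also
meets only finitely many of the sets $\Gamma U_k$.

Apply Lemma~\ref{lem-local} in the chart $U_k$. Extend the resulting map
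equivariantly to $\Gamma U_k$, and by the identity elsewhere. This gives an
admissible map $E_k$ of $N$ with $K_k\subset S(E_k)$. By taking $\eps$ small we
can make $E_k$ as uniformly close to the identity as we wish.

Put $A_k=K_1\cup\dots\cup K_k$, $A_0=\emptyset$ and $G_0=\id$. Suppose that
$G_{k-1}$ is admissible and $A_{k-1}\subset S(G_{k-1})$. As $A_{k-1}$ is compact
and $S(G_{k-1})$ is open, we can choose $E_k$ so that
\[
E_k(A_{k-1})\subset S(G_{k-1})
\qquad\text{and}\qquad d(E_k(x),x)\le2^{-k}\ \text{ for all }x .
\]
By Lemma~\ref{lem-compose}, $G_k=G_{k-1}\circ E_k$ is admissible and
$A_k\subset S(G_k)$. Note that $G_k$ moves points by at most $1$.

On any compact set, $E_k$ is the identity for all large $k$, so the sequence
$G_k$ is eventually constant there. (If there are finitely many charts, it
simply stops.) Its limit $G$ is therefore smooth, equivariant and injective,
and it maps each stratum into itself by a local diffeomorphism. It is proper
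because it moves points by at most $1$. It is onto because, for any $y$, the
closed unit ball about $y$ is compact and contains all the points $G_k^{-1}(y)$.
Hence $G$ is admissible. Finally, $S(G)$ contains every $A_k$, hence $C$, and it
is $\Gamma$-invariant. So $S(G)=N$, which proves Theorem~\ref{thm-reflection}.
\qed

\end{document}
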